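\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dmu}{\,\diff\mu}
\newcommand{\op}{\mathrm{op}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\Lyap}{\mathrm{Lyap}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hX}{\widehat{X}}
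\newcommand{\hY}{\widehat{Y}}
\numberwithin{equation}{section}

\title{A short proof of exponential ergodicity for Markovian lifts of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamaguchi recently proved a Wasserstein spectral gap and exponential ergodicity for Markovian lifts of stochastic Volterra equations with exponentially decaying kernels, assuming uniform ellipticity and a Lyapunov condition. We give a short proof of this theorem under the same hypotheses. Two solutions are synchronized by feeding back a large multiple of their difference, and one resolvent identity shows that this feedback stabilizes the whole infinite-dimensional lift. Jensen's inequality converts the resulting energy estimate into a transport inequality valid for all pairs of initial points, from which the spectral gap follows directly. We do not need to truncate the coefficients, to show that the Girsanov exponential is a martingale, or to invoke the generalized Harris theorem.
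\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra equation; Markovian lift; spectral gap; feedback coupling.

\section{Introduction}\label{sec_intro}

Random dynamics with memory are often modeled by a \emph{stochastic Volterra equation} (SVE)
\begin{equation}\label{eq_SVE}
	X_t=x(t)+\int^t_0K_b(t-s)b(X_s)\,\diff s+\int^t_0K_\sigma(t-s)\sigma(X_s)\,\diff W_s,\qquad t>0,
\end{equation}
with coefficients $b:\bR^n\to\bR^n$ and $\sigma:\bR^n\to\bR^{n\times d}$, a $d$-dimensional Brownian motion $W$, and matrix-valued kernels that may blow up at the origin. Although $X$ is usually not Markovian, it can often be written as a functional of a Markov process, an idea that goes back to Carmona and Coutin \cite{CaCo98}. When $K_b(t)=\int e^{-\theta t}M_b(\theta)\,\mu(\diff\theta)$ and $K_\sigma(t)=\int e^{-\theta t}M_\sigma(\theta)\,\mu(\diff\theta)$, this \emph{Markovian lift} solves the stochastic evolution equation (SEE)
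\begin{equation}\label{eq_SEE}
	\diff Y_t(\theta)=\big\{-\theta Y_t(\theta)+M_b(\theta)b(\mu[Y_t])\big\}\,\diff t+M_\sigma(\theta)\sigma(\mu[Y_t])\,\diff W_t,\qquad\mu[y]:=\int y\dmu,
\end{equation}
and $X_t=\mu[Y_t]$ solves \eqref{eq_SVE} with $x(t)=\int e^{-\theta t}Y_0(\theta)\,\mu(\diff\theta)$. We use the Hilbert space formulation of \eqref{eq_SEE} developed by Hamaguchi \cite{Ha24,Ha26}.

Limit distributions for SVEs and their lifts were obtained in \cite{BeDeKr22,BiBoCaFr25,BiBoFr23} under smallness conditions on the coefficients. For scalar kernels and elliptic $\sigma$, an asymptotic log-Harnack inequality, and hence uniqueness of the invariant probability measure, was shown in \cite{Ha24}. The main theorem of \cite{Ha26} (Theorem 3.8 there) allows matrix-valued kernels and arbitrary Lipschitz constants, and gives existence, a spectral gap and exponential convergence. Its difficulty is that finitely many noises have to stabilize infinitely many modes, which interact through a functional $\mu[\cdot]$ that is in general unbounded on the state space. Our purpose is to give a simpler proof of that theorem, restated below as Theorem \ref{theo_main}.

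The only earlier proof we know of is the one in \cite{Ha26}. It controls a second solution through a bounded functional approximating $\mu[\cdot]$. This functional comes from a weight defined separately on four regions, with four parameters that are tuned by an iterated limit. To change the measure, the coefficients are truncated and the Girsanov exponential is shown to be of class (DL), by a second energy estimate under the new measure. Two entropy inequalities and the coupling and gluing lemmas then give contractivity and smallness as in \cite{BuKuSc20}. Finally, the generalized Harris theorem of Hairer, Mattingly and Scheutzow \cite{HaMaSc11} is applied.

Our proof rests on three observations. First, there is no need to approximate $\mu[\cdot]$. We feed back $\lambda(X_t-\hX_t)$, a multiple of the difference of the two Volterra processes themselves, and measure energy with the resolvent
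\[
	G_\lambda=\big(\theta^{1/2}I+\lambda M_\sigma\big)^{-1},\qquad\text{which satisfies}\quad\lambda G_\lambda M_\sigma=I-\theta^{1/2}G_\lambda.
\]
The identity matrix on the right produces the dissipation $-2|X_t-\hX_t|^2$. Every error term carries a factor $G_\lambda$, and so is small for large $\lambda$ by dominated convergence. Second, the Girsanov exponential need not be known to be a martingale. Localization alone gives an inequality between measures, and this inequality suffices to build a coupling. Third, for the cost $1-e^{-\psi}$ with $\psi(z)=\|z\|+\|z\|^2$, one application of Jensen's inequality accounts for both the change of measure and the remaining distance. The result, Theorem \ref{theo_coupling}, holds for all pairs of initial points at once, and the spectral gap follows by bounding one explicit ratio.

Several ingredients are borrowed. Coupling by a Girsanov control comes from \cite{Ha02,Ma02}. Proportional feedback was used for delay equations in \cite{HaMaSc11,BuKuSc20,BaWaYu19}, and high-gain stabilization is classical in control theory. Changing the norm of the lift is Hamaguchi's idea, and a matrix of the same type as $G_\lambda$ is one of the four pieces of the weight in \cite[Lemma 4.2]{Ha26}. Couplings built from a density truncated at $1$ appear in \cite[Section 5]{HaMaSc11}, and our use of Jensen's inequality is in the spirit of \cite{BrHu79}. The way we combine a cost with a Lyapunov function follows \cite{HaMa11,HaMaSc11}. No result of these papers is assumed: besides standard probability and stochastic calculus, we rely only on the textbook facts recalled in Section \ref{sec_pre}.

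Section \ref{sec_pre} also sets up the lift. Section \ref{sec_main} states the hypotheses and results, and Section \ref{sec_proof} proves them.

\section{Preliminaries}\label{sec_pre}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $|\cdot|_\op$ for the operator norm, and $I$ for the $n\times n$ identity matrix. Inequalities between symmetric matrices are meant in the sense of quadratic forms. The variable $\theta\in[0,\infty)$ is usually suppressed, and statements about functions of $\theta$ hold $\mu$-a.e. Filtrations satisfy the usual conditions, and the constant $C$ may change from line to line. When taking expectations in an upper bound for a nonnegative process, we drop local martingales starting at zero, as localization and Fatou's lemma allow.

\subsection{Transport costs}

Let $E$ be a separable Banach space and $\cP(E)$ the set of its Borel probability measures. For a continuous function $c:E\times E\to[0,\infty)$, let $\bW_c(\nu_1,\nu_2)$ be the infimum of $\int c\,\diff\gamma$ over all couplings $\gamma$ of $\nu_1,\nu_2\in\cP(E)$. We write $\bW_E$ when $c(y,y')=\|y-y'\|_E$. Two standard facts will be used.
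\begin{itemize}
\item[(T1)]
(Kantorovich duality \cite[Theorem 5.10]{Vi09}.) $\bW_c(\nu_1,\nu_2)$ is the supremum of $\int f\,\diff\nu_1-\int g\,\diff\nu_2$ over bounded continuous $f,g$ such that $f(y)-g(y')\leq c(y,y')$ for all $y,y'$.
\item[(T2)]
(\cite[Theorems 6.9 and 6.18]{Vi09}.) $\bW_E$ is a complete metric on the probability measures with finite first moment, and convergence in $\bW_E$ implies weak convergence.
\end{itemize}

\subsection{Markovian lifts of SVEs}

The definitions in this subsection follow \cite{Ha26}. Fix a \emph{lifting basis}, that is, a (nonzero) Borel measure $\mu$ on $[0,\infty)$ and Borel maps $M_b,M_\sigma:[0,\infty)\to\bR^{n\times n}$ with
\begin{equation}\label{eq_basis}
	\int\Big\{(1+\theta)^{-1/2}\big(1+|M_\sigma|_\op^2\big)+(1+\theta)^{-3/2}|M_b|_\op^2\Big\}\dmu<\infty.
\end{equation}
Let $\cV\subset\cH\subset\cV^*$ be the spaces $L^2((1+\theta)^a\mu;\bR^n)$ with $a=\frac12,-\frac12,-\frac32$, respectively. By \eqref{eq_basis} and the Cauchy--Schwarz inequality, the linear maps
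\[
	\mu[\cdot]:\cV\to\bR^n,\qquad\theta:\cV\to\cV^*,\qquad M_b:\bR^n\to\cV^*,\qquad M_\sigma:\bR^n\to\cH
\]
are bounded, the last three acting by multiplication.

\begin{defi}
A \emph{weight} is a Borel function $F$ of $\theta$, with values in the symmetric $n\times n$ matrices, such that $0\leq F\leq C(1+\theta)^{-1/2}I$ for some $C>0$. It is \emph{admissible} if also $F\geq C^{-1}(1+\theta)^{-1/2}I$ for some $C>0$. For $(y,z)$ in $\cH\times\cH$ or in $\cV^*\times\cV$, put
\[
	\langle y,z\rangle_F:=\int\langle Fy,z\rangle\dmu,\qquad\|z\|_F^2:=\langle z,z\rangle_F.
\]
Elements $g\in\cH^d$ are viewed as $\bR^{n\times d}$-valued functions, and $\|g\|_F^2$ is the sum over the columns.
\end{defi}

If $\Phi$ is admissible, then $\|\cdot\|_\Phi$ is equivalent to $\|\cdot\|_\cH$, and $\langle\cdot,\cdot\rangle_\Phi$ identifies $\cV^*$ with the dual of $\cV$. So each admissible weight makes $\cV\subset\cH\subset\cV^*$ a Gelfand triplet. The subscript $\cH$ refers to the weight $(1+\theta)^{-1/2}I$.

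By an \emph{It\^o process} we mean a continuous adapted $\cH$-valued process $Z$ with $\diff Z_t=f_t\,\diff t+g_t\,\diff W_t$ in $\cV^*$, where $f,g$ are progressively measurable and $\|Z\|_\cV$, $\|f\|_{\cV^*}$, $\|g\|_\cH$ are a.s.\ locally square-integrable in time. Solutions are always understood in this class, and $\mu[Z_t]:=0$ on the null set of times where $Z_t\notin\cV$. The variational theory of Pardoux and of Krylov and Rozovski\u{\i} provides the following.
\begin{itemize}
\item[(V1)]
(It\^o's formula \cite[Theorem 4.2.5]{LiRo15}, \cite[Lemma 2.14]{Pa21}.) For such $Z$ and admissible $\Phi$,
\[
	\diff\|Z_t\|_\Phi^2=\big\{2\langle f_t,Z_t\rangle_\Phi+\|g_t\|_\Phi^2\big\}\,\diff t+2\langle Z_t,g_t\,\diff W_t\rangle_\Phi.
\]
\item[(V2)]
(\cite[Theorem 4.2.4, Proposition 4.3.5 and Appendix E]{LiRo15}.) Let $A:\cV\to\cV^*$ and $S:\cV\to\cH^d$ be continuous and of linear growth. Suppose that for some $C,\eta>0$ and all $y,y'\in\cV$,
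\begin{align*}
	2\langle A(y)-A(y'),y-y'\rangle_\cH+\|S(y)-S(y')\|_\cH^2&\leq C\|y-y'\|_\cH^2,\\
	2\langle A(y),y\rangle_\cH+\|S(y)\|_\cH^2&\leq C(1+\|y\|_\cH^2)-\eta\|y\|_\cV^2.
\end{align*}
Then $\diff Y_t=A(Y_t)\,\diff t+S(Y_t)\,\diff W_t$ has a unique solution from each point of $\cH$. Its law does not depend on the stochastic basis, and these solutions form a time-homogeneous Markov family.
\end{itemize}

The next routine statement covers both \eqref{eq_SEE} and the coupled system used later.

\begin{prop}\label{prop_wp}
Let $B:\bR^n\to\cV^*$ and $\Sigma:\bR^n\to\cH^d$ be Lipschitz. Then {\rm(V2)} applies to
\begin{equation}\label{eq_general}
	\diff Y_t=\big\{-\theta Y_t+B(\mu[Y_t])\big\}\,\diff t+\Sigma(\mu[Y_t])\,\diff W_t,
\end{equation}
and the transition semigroup is Feller. Moreover, two It\^o processes that start at the same point and satisfy \eqref{eq_general} up to a stopping time $\tau$ agree up to $\tau$.
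\end{prop}

\begin{proof}
The maps $A(y)=-\theta y+B(\mu[y])$ and $S(y)=\Sigma(\mu[y])$ are Lipschitz on $\cV$. For $z\in\cV$ and $R>0$, the Cauchy--Schwarz inequality gives
\[
	|\mu[z]|^2\leq\big(\|z\|_\cV^2+R\|z\|_\cH^2\big)\int\frac{\diff\mu}{(1+\theta)^{1/2}+R(1+\theta)^{-1/2}},
\]
and the integral tends to $0$ as $R\to\infty$ by \eqref{eq_basis}. Also $\langle-\theta z,z\rangle_\cH=\|z\|_\cH^2-\|z\|_\cV^2$. With $z=y-y'$, Young's inequality and a large $R$ therefore yield
\begin{equation}\label{eq_monotone}
\begin{split}
	2\langle A(y)-A(y'),z\rangle_\cH+\|S(y)-S(y')\|_\cH^2&\leq2\|z\|_\cH^2-\tfrac32\|z\|_\cV^2+C|\mu[z]|^2\\
	&\leq C\|z\|_\cH^2-\|z\|_\cV^2.
\end{split}
\end{equation}
This gives the first inequality in (V2). Taking $y'=0$ gives the second with $\eta=\frac12$, because the terms involving $A(0)$ and $S(0)$ are at most $C(1+\|y\|_\cV)$. If $Y,Y'$ start at $y,y'$ and satisfy \eqref{eq_general} up to $\tau$, then (V1) and \eqref{eq_monotone} show that
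\[
	\bE\big[e^{-C(t\wedge\tau)}\|Y_{t\wedge\tau}-Y'_{t\wedge\tau}\|_\cH^2\big]\leq\|y-y'\|_\cH^2.
\]
Take $\tau=\infty$ for the Feller property, and $y=y'$ for the last assertion.
\end{proof}

\section{Main results}\label{sec_main}

Our two hypotheses are Assumptions 1 and 2 of \cite{Ha26}, written in the present notation.

\begin{assum}\label{assum_coupling}
We have $\kappa:=\inf\operatorname{supp}\mu>0$, and $M_\sigma$ is $\mu$-a.e.\ symmetric and positive definite. The maps $b$ and $\sigma$ are Lipschitz, say with constant $L$. For some $C_\UE>0$, we have $\sigma(x)\sigma(x)^\top\geq C_\UE^{-1}I$ for all $x\in\bR^n$.
\end{assum}

By Proposition \ref{prop_wp}, the SEE \eqref{eq_SEE} then defines a Feller semigroup $\{P_t\}_{t\geq0}$ on $\cH$. Its action on measures is denoted by $P_t^*$. The core of our argument is the following transport inequality, proved in Section \ref{subsec_coupling}.

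\begin{theo}\label{theo_coupling}
Under Assumption \ref{assum_coupling}, there is an admissible weight $\Theta$ with the following property. Set
\[
	\psi(z):=\|z\|_\Theta+\|z\|_\Theta^2,\qquad c(y,y'):=1-e^{-\psi(y-y')}.
\]
Then, for all $y,y'\in\cH$ and $t\geq\frac{4\log2}{\kappa}$,
\begin{equation}\label{eq_transport}
	\bW_c\big(P_t(y,\cdot),P_t(y',\cdot)\big)\leq1-e^{-\psi(y-y')/2}=\frac{c(y,y')}{1+e^{-\psi(y-y')/2}}.
\end{equation}
\end{theo}

The contraction factor in \eqref{eq_transport} is close to $1$ only when $y$ and $y'$ are far apart. Such pairs are handled by a Lyapunov condition.

\begin{assum}\label{assum_Lyapunov}
For some admissible weight $\Psi$ and constants $\delta\in(0,1)$ and $\rho,C_\Lyap>0$, every $y\in\cV$ satisfies
\[
	\big\langle M_bb(\mu[y]),y\big\rangle_\Psi+\tfrac12\big\|M_\sigma\sigma(\mu[y])\big\|_\Psi^2\leq\delta\langle\theta y,y\rangle_\Psi-\rho\|y\|_\Psi^2+C_\Lyap.
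\]
\end{assum}

\begin{theo}[Hamaguchi {\cite[Theorem 3.8]{Ha26}}]\label{theo_main}
Let Assumptions \ref{assum_coupling} and \ref{assum_Lyapunov} hold. Let $\Phi$ be any admissible weight, and put
\[
	d_{\Phi,\Psi}(y,y'):=\sqrt{\big(\|y-y'\|_\Phi\wedge1\big)\big(1+\|y\|_\Psi^2+\|y'\|_\Psi^2\big)}.
\]
\begin{itemize}
\item[\rm(i)]
For some $r,t_0>0$, all $t\geq t_0$ and all $\nu_1,\nu_2\in\cP(\cH)$,
\begin{equation}\label{eq_gap}
	\bW_{d_{\Phi,\Psi}}(P_t^*\nu_1,P_t^*\nu_2)\leq e^{-rt}\,\bW_{d_{\Phi,\Psi}}(\nu_1,\nu_2).
\end{equation}
\item[\rm(ii)]
The semigroup has exactly one invariant probability measure $\pi$. We have $\pi(\cV)=1$ and $\int\|y\|_\cV^2\,\pi(\diff y)<\infty$, and for some $C>0$,
\begin{equation}\label{eq_ergodic}
	\bW_{d_{\Phi,\Psi}}\big(P_t(y,\cdot),\pi\big)\leq C(1+\|y\|_\Psi)e^{-rt},\qquad y\in\cH,\ t\geq0.
\end{equation}
\end{itemize}
\end{theo}

\begin{rem}
In \cite{Ha26}, $\Phi$ is one particular admissible weight constructed in that paper, so the statement above includes the original one. Sufficient conditions for Assumption \ref{assum_Lyapunov}, which apply to tempered fractional kernels, can be found in \cite[Proposition 3.6]{Ha26}.
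\end{rem}

\section{Proofs of the main results}\label{sec_proof}

\subsection{Proof of Theorem \ref{theo_coupling}: Proportional feedback and the resolvent weight}\label{subsec_coupling}

Let Assumption \ref{assum_coupling} hold. Since $\theta\geq\kappa>0$, we may replace $1+\theta$ by $\theta$ in \eqref{eq_basis} and in the definition of a weight. We begin with a deterministic estimate. In its application, $z$ is the difference of two lifts, and $p,q$ are the corresponding increments of $b,\sigma$.

\begin{lemm}\label{lemm_energy}
There are $\lambda>0$ and an admissible weight $\Theta$ such that
\begin{equation}\label{eq_energy}
	2\langle-\theta z+M_bp-\lambda M_\sigma\xi,z\rangle_\Theta+\|M_\sigma q\|_\Theta^2\leq-\kappa\|z\|_\Theta^2-16C_\UE\lambda^2|\xi|^2
\end{equation}
whenever $z\in\cV$, $\xi=\mu[z]$, $p\in\bR^n$, $q\in\bR^{n\times d}$ and $|p|,|q|\leq L|\xi|$.
\end{lemm}

\begin{proof}
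Let $D(F)$ be the left-hand side of \eqref{eq_energy} with a weight $F$ in place of $\Theta$. It is linear in $F$. For $f\in\cV^*$, the pointwise inequality $2\langle Ff,z\rangle\leq\theta\langle Fz,z\rangle+\theta^{-1}\langle Ff,f\rangle$ and $\theta\geq\kappa$ give
\begin{equation}\label{eq_Young}
	2\langle-\theta z+f,z\rangle_F+\|M_\sigma q\|_F^2\leq-\kappa\|z\|_F^2+\int|F|_\op\big\{\theta^{-1}|f|^2+L^2|M_\sigma|_\op^2|\xi|^2\big\}\dmu.
\end{equation}

Consider the weight $G_\lambda:=(\theta^{1/2}I+\lambda M_\sigma)^{-1}$, which satisfies $0\leq G_\lambda\leq\theta^{-1/2}I$. From $\lambda G_\lambda M_\sigma=I-\theta^{1/2}G_\lambda$ and $\int z\dmu=\xi$, we get the identity
\[
	\langle\lambda M_\sigma\xi,z\rangle_{G_\lambda}=|\xi|^2-\langle\theta^{1/2}\xi,z\rangle_{G_\lambda}.
\]
Hence \eqref{eq_Young} with $f=M_bp+\theta^{1/2}\xi\in\cV^*$ yields
\[
	D(G_\lambda)\leq-\kappa\|z\|_{G_\lambda}^2-2|\xi|^2+|\xi|^2\int|G_\lambda|_\op\,w\dmu,\qquad w:=\big(1+L\theta^{-1/2}|M_b|_\op\big)^2+L^2|M_\sigma|_\op^2.
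\]
The integrand is bounded by $\theta^{-1/2}w$, which is integrable by \eqref{eq_basis}. It tends to $0$ pointwise as $\lambda\to\infty$, because $M_\sigma$ is positive definite. Fix $\lambda$ so large that the integral is at most $1$. Then
\begin{equation}\label{eq_DG}
	D(G_\lambda)\leq-\kappa\|z\|_{G_\lambda}^2-|\xi|^2.
\end{equation}

The weight $G_\lambda$ need not be admissible, but $F_0:=\theta^{-1/2}I$ is. By \eqref{eq_Young} with $f=M_bp-\lambda M_\sigma\xi$,
\begin{equation}\label{eq_DF}
	D(F_0)\leq-\kappa\|z\|_{F_0}^2+C_0|\xi|^2,
\end{equation}
where $C_0:=\int\{\theta^{-3/2}(L|M_b|_\op+\lambda|M_\sigma|_\op)^2+L^2\theta^{-1/2}|M_\sigma|_\op^2\}\dmu$ is finite by \eqref{eq_basis}. By \eqref{eq_DG}, \eqref{eq_DF} and linearity, the admissible weight $\Theta:=F_0+(C_0+16C_\UE\lambda^2)G_\lambda$ satisfies \eqref{eq_energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_coupling}]
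Take $\lambda$ and $\Theta$ from Lemma \ref{lemm_energy}. Fix $y,y'\in\cH$, and write $\ell:=\|y-y'\|_\Theta$.

\smallskip\noindent\emph{Step 1: Feedback.}
Let $Y$ solve \eqref{eq_SEE} with $Y_0=y$, and let $\hY$ solve
\[
	\diff\hY_t=\big\{-\theta\hY_t+M_bb(\hX_t)+\lambda M_\sigma(X_t-\hX_t)\big\}\,\diff t+M_\sigma\sigma(\hX_t)\,\diff W_t,\qquad\hY_0=y',
\]
where $X:=\mu[Y]$ and $\hX:=\mu[\hY]$. The system for $(Y,\hY)$ has the form \eqref{eq_general} with $2n$ in place of $n$, so it has a solution by Proposition \ref{prop_wp}. Define
\[
	Z_t:=Y_t-\hY_t,\qquad u_t:=\lambda\,\sigma(\hX_t)^\top\big(\sigma(\hX_t)\sigma(\hX_t)^\top\big)^{-1}(X_t-\hX_t).
\]
Then $\sigma(\hX_t)u_t=\lambda\mu[Z_t]$ and $|u_t|^2\leq C_\UE\lambda^2|\mu[Z_t]|^2$ for a.e.\ $t$. By (V1), the drift of $\|Z_t\|_\Theta^2$ is the left-hand side of \eqref{eq_energy} with $z=Z_t$, $p=b(X_t)-b(\hX_t)$ and $q=\sigma(X_t)-\sigma(\hX_t)$. It is therefore at most $-\kappa\|Z_t\|_\Theta^2-16|u_t|^2$. The product rule for $e^{\kappa t}\|Z_t\|_\Theta^2$ now gives
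\begin{equation}\label{eq_decay}
	e^{\kappa t}\,\bE\|Z_t\|_\Theta^2+16\,\bE\int_0^t|u_s|^2\,\diff s\leq\ell^2,\qquad t\geq0.
\end{equation}

\smallskip\noindent\emph{Step 2: A one-sided Girsanov formula.}
Let $\sE_t:=\exp(-\int_0^t\langle u_s,\diff W_s\rangle-\frac12\int_0^t|u_s|^2\,\diff s)$. We claim that
\begin{equation}\label{eq_domination}
	\bE\big[\sE_tf(\hY_t)\big]\leq P_tf(y')\qquad\text{for all Borel }f:\cH\to[0,\infty)\text{ and }t\geq0.
\end{equation}
The stopping times $\tau_N:=N\wedge\inf\{t:\int_0^t|u_s|^2\,\diff s\geq N\}$ increase to infinity. By Novikov's criterion and Girsanov's theorem, $W^N_t:=W_t+\int_0^{t\wedge\tau_N}u_s\,\diff s$ is a Brownian motion under the equivalent probability measure $\bQ_N:=\sE_{\tau_N}\bP$. Up to time $\tau_N$, the process $\hY$ satisfies \eqref{eq_SEE} driven by $W^N$. By Proposition \ref{prop_wp}, it agrees up to $\tau_N$ with the solution of that equation started at $y'$, whose law at time $t$ under $\bQ_N$ is $P_t(y',\cdot)$. Thus
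\[
	\bE\big[\sE_tf(\hY_t)\ind_{\{\tau_N>t\}}\big]=\bE_{\bQ_N}\big[f(\hY_t)\ind_{\{\tau_N>t\}}\big]\leq P_tf(y'),
\]
and \eqref{eq_domination} follows by monotone convergence.

\smallskip\noindent\emph{Step 3: Jensen's inequality.}
Fix $t\geq0$, and let $\Gamma$ be the image of the measure $(1\wedge\sE_t)\bP$ under $(Y_t,\hY_t)$. Its marginals satisfy $\Gamma_1\leq P_t(y,\cdot)$ and, by \eqref{eq_domination}, $\Gamma_2\leq P_t(y',\cdot)$. If $m$ is its total mass, then
\[
	\gamma:=\Gamma+\frac{1}{1-m}\big(P_t(y,\cdot)-\Gamma_1\big)\otimes\big(P_t(y',\cdot)-\Gamma_2\big)\qquad(\gamma:=\Gamma\text{ if }m=1)
\]
is a coupling of $P_t(y,\cdot)$ and $P_t(y',\cdot)$. Since $\gamma\geq\Gamma$ and $1\wedge\sE_t\geq e^{-|\log\sE_t|}$, Jensen's inequality gives
\begin{equation}\label{eq_Jensen}
	1-\int c\,\diff\gamma\geq\bE\big[(1\wedge\sE_t)e^{-\psi(Z_t)}\big]\geq\exp\big(-\bE|\log\sE_t|-\bE\psi(Z_t)\big).
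\end{equation}
By \eqref{eq_decay}, It\^o's isometry and the Cauchy--Schwarz inequality,
\[
	\bE|\log\sE_t|\leq\frac{\ell}{4}+\frac{\ell^2}{32}\leq\frac14\psi(y-y'),\qquad\bE\psi(Z_t)\leq e^{-\kappa t/2}\psi(y-y').
\]
For $t\geq\frac{4\log2}{\kappa}$ we have $e^{-\kappa t/2}\leq\frac14$, so the right-hand side of \eqref{eq_Jensen} is at least $e^{-\psi(y-y')/2}$. This is \eqref{eq_transport}.
\end{proof}

\begin{rem}
The same steps also recover the estimates of \cite[Theorem 3.2]{Ha26}, with $\Theta$ as the weight, although we do not need them. For $d_\Theta(y,y'):=\|y-y'\|_\Theta\wedge1$ and every $t\geq0$, the coupling $\gamma$ gives
\[
	\bW_{d_\Theta}\big(P_t(y,\cdot),P_t(y',\cdot)\big)\leq\bE\|Z_t\|_\Theta+1-m\leq e^{-\kappa t/2}\ell+1-e^{-\ell/4-\ell^2/32},
\]
which implies the contractivity and smallness bounds stated there. Next, let $f\geq1$ be bounded, with $\log f$ Lipschitz for $\|\cdot\|_\Theta$ with constant $L_f$. Writing $\log f(\hY_t)=\log(\sE_tf(\hY_t))-\log\sE_t$ and using Jensen's inequality, \eqref{eq_domination} and \eqref{eq_decay}, we obtain the asymptotic log-Harnack inequality
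\[
	P_t\log f(y)\leq\bE\log f(\hY_t)+L_f\,\bE\|Z_t\|_\Theta\leq\log P_tf(y')+\frac{\ell^2}{32}+L_fe^{-\kappa t/2}\ell.
\]
\end{rem}

\subsection{Proof of Theorem \ref{theo_main}: Spectral gap and the invariant probability measure}\label{subsec_main}

Let both assumptions hold. Put $K:=C_\Lyap/\rho$ and, for $y\in\cH$,
\[
	V(y):=\|y\|_\Psi^2,\qquad U(y):=\int\big(\rho+(1-\delta)\theta\big)\langle\Psi y,y\rangle\dmu\in[0,\infty].
\]
By (V1) and Assumption \ref{assum_Lyapunov}, the drift of $V(Y_t)$ along \eqref{eq_SEE} is at most $2C_\Lyap-2U(Y_t)$, and $U\geq\rho V$. Taking expectations, first of $e^{2\rho t}V(Y_t)$ and then of $V(Y_t)+2\int_0^tU(Y_s)\,\diff s$ with $Y_0=0$, we get
\begin{equation}\label{eq_Lyapunov}
	P_tV\leq e^{-2\rho t}V+K,\qquad\int_0^tP_sU(0)\,\diff s\leq C_\Lyap t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo_main} (i)]
Write $v:=V(y)+V(y')$. The set $\{v\leq8K\}$ is bounded in $\cH\times\cH$, so $e^{-\psi(y-y')/2}\geq\ep$ on it for some $\ep>0$. Set
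\[
	a:=\frac{4K}{\ep},\qquad d_*(y,y'):=\sqrt{c(y,y')(a+v)},\qquad t_1:=\max\Big\{\frac{4\log2}{\kappa},\frac{\log2}{\rho}\Big\}.
\]
For $t\geq t_1$, the Cauchy--Schwarz inequality, \eqref{eq_transport} and \eqref{eq_Lyapunov} give
\begin{align*}
	\bW_{d_*}\big(P_t(y,\cdot),P_t(y',\cdot)\big)^2&\leq\bW_c\big(P_t(y,\cdot),P_t(y',\cdot)\big)\big(a+P_tV(y)+P_tV(y')\big)\\
	&\leq\frac{a+2K+v/4}{(1+e^{-\psi(y-y')/2})(a+v)}\;d_*(y,y')^2.
\end{align*}
The ratio is at most $\frac{1+\ep/2}{1+\ep}$ if $v\leq8K$, and at most $\frac{a+4K}{a+8K}$ if $v>8K$. Let $\alpha\in(0,1)$ be the square root of the larger of these two numbers.

If $f,g$ are as in (T1) for the cost $d_*$, it follows that $P_tf(y)-P_tg(y')\leq\alpha d_*(y,y')$ for all $y,y'$. Integrating against an arbitrary coupling of $\nu_1$ and $\nu_2$ and using (T1), we obtain
\begin{equation}\label{eq_step}
	\bW_{d_*}(P_t^*\nu_1,P_t^*\nu_2)\leq\alpha\,\bW_{d_*}(\nu_1,\nu_2),\qquad t\geq t_1.
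\end{equation}
All admissible weights give equivalent norms, and $\frac12(s\wedge1)\leq1-e^{-s-s^2}\leq2(s\wedge1)$ for $s\geq0$. Hence each of $d_*$ and $d_{\Phi,\Psi}$ is bounded by a constant multiple of the other. For $t\geq t_1$, divide $[0,t]$ into $\lfloor t/t_1\rfloor$ equal intervals and apply \eqref{eq_step} on each. This gives
\[
	\bW_{d_{\Phi,\Psi}}(P_t^*\nu_1,P_t^*\nu_2)\leq Ce^{-2rt}\,\bW_{d_{\Phi,\Psi}}(\nu_1,\nu_2),\qquad r:=\frac{\log(1/\alpha)}{2t_1}.
\]
Choosing $t_0\geq t_1$ with $Ce^{-rt_0}\leq1$ proves \eqref{eq_gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main} (ii)]
From $s^2\leq(s\wedge1)(1+s^2)$, the equivalence of the norms and \eqref{eq_Lyapunov}, we have
\begin{equation}\label{eq_compare}
	C^{-1}\|y-y'\|_\cH\leq d_{\Phi,\Psi}(y,y')\leq1+\|y\|_\Psi+\|y'\|_\Psi,\qquad\int\|z\|_\Psi\,P_t(y,\diff z)\leq\|y\|_\Psi+\sqrt K.
\end{equation}
Applying \eqref{eq_gap} to the point mass at $0$ and to $P_s(0,\cdot)$ therefore gives
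\[
	\bW_\cH\big(P_t(0,\cdot),P_{t+s}(0,\cdot)\big)\leq C(1+\sqrt K)e^{-rt},\qquad t\geq t_0,\ s\geq0.
\]
By (T2), $P_t(0,\cdot)$ converges weakly to some $\pi\in\cP(\cH)$ with finite first moment. The Feller property shows that $\pi$ is invariant. For $t\geq t_0$, the bound \eqref{eq_ergodic} follows from \eqref{eq_gap}, applied to the point mass at $y$ and to $\pi$, together with \eqref{eq_compare}. For $t\leq t_0$, it follows from \eqref{eq_compare} alone, after enlarging $C$.

In particular, $P_tf(y)\to\int f\,\diff\pi$ for every $y$ and every bounded continuous $f$. If $\pi'$ is any invariant probability measure, bounded convergence gives $\int f\,\diff\pi'=\int P_tf\,\diff\pi'\to\int f\,\diff\pi$. So $\pi'=\pi$.

Finally, $U$ is lower semicontinuous on $\cH$, being the increasing limit of the continuous functions obtained by replacing the factor $\theta$ with $\theta\wedge N$. Weak convergence and \eqref{eq_Lyapunov} yield
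\[
	\int U\,\diff\pi\leq\liminf_{t\to\infty}P_tU(0)\leq\liminf_{t\to\infty}\frac1t\int_0^tP_sU(0)\,\diff s\leq C_\Lyap.
\]
Since $\Psi$ is admissible, $U=\infty$ outside $\cV$ and $\|y\|_\cV^2\leq CU(y)$ on $\cV$. Hence $\pi(\cV)=1$ and $\int\|y\|_\cV^2\,\pi(\diff y)<\infty$.
\end{proof}

\end{document}
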